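\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\ep}{\epsilon}
\newcommand{\st}{\tilde t_1}
\newcommand{\neu}{\tilde\chi_1^0}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\sla}[1]{#1\!\!\!/}

\begin{document}

\begin{center}
{\LARGE\bf Light Stop Decay into Charm and Neutralino\\[2mm] at NNLO+NNLL in QCD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}
\centerline{\bf Abstract}
\begin{quote}\small
The decay $\st\to c\neu$ can determine the lifetime of a stop that is only
slightly heavier than the lightest neutralino. Its width is known at
next-to-leading order (NLO) in the strong coupling. We calculate the
next-to-next-to-leading order (NNLO) QCD correction analytically, at leading
power in the mass difference, and resum the logarithms of the mass difference
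at next-to-next-to-leading logarithmic (NNLL) accuracy. The width is expressed
through the running stop--charm--neutralino coupling and factorizes into a hard
and a soft part. The soft part is extracted from known results for semileptonic
$b$ decay. The hard part requires the two-loop matching of the squark--quark
current onto the static theory, which is performed here. The result holds with
and without Minimal Flavour Violation. For a 600~GeV stop and mass differences
of 10--80~GeV, the width is about 3\% below the NLO prediction.
\end{quote}

\section{Introduction}

If the lighter stop $\st$ is the next-to-lightest supersymmetric particle and
lies less than $M_W+m_b$ above the neutralino $\neu$, its flavour conserving
two- and three-body decays are closed. The flavour changing mode
$\st\to c\neu$ then competes with four-body decays \cite{BDM} and often
dominates. With Minimal Flavour Violation (MFV) the coupling is small, and the
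stop decay length gives access to it \cite{HN}. To convert a lifetime into a
coupling one needs the radiative corrections to the decay.

Hikasa and Kobayashi \cite{HK} found the part of the loop-induced coupling that
is proportional to the logarithm of the MFV scale. M\"uhlleitner and Popenda
\cite{MP} completed the electroweak one-loop calculation and showed that this
logarithm has to be resummed. Their width contains no QCD corrections to the
decay. The one-loop SUSY-QCD corrections were added by Gr\"ober, M\"uhlleitner,
Popenda and Wlotzka \cite{GMPW} and by Aebischer, Crivellin and Greub
\cite{ACG}, following earlier work on flavour conserving decays \cite{NLO}.
Kim, Kim, Lee and Zupan \cite{KKLZ} used a heavy squark effective theory to
resum the end-point logarithms of the neutralino energy spectrum, with one-loop
matching. To our knowledge the integrated width has not been calculated beyond
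${\cal O}(\alpha_s)$.

The mass difference in this decay is small compared with the stop mass. The QCD
corrections therefore contain a further large logarithm, which the evolution
down from the MFV scale does not sum. In this paper we obtain the
${\cal O}(\alpha_s^2)$ QCD correction at leading power in the mass difference,
including its constant term, and sum the three highest powers of the logarithm
to all orders. We separate the scales in the way developed for
$b\to u\ell\nu$ at large lepton invariant mass \cite{NB,CM}. The main new
ingredient is the two-loop matching coefficient of a heavy \emph{scalar}--light
quark current, the analogue of the heavy quark coefficients of Broadhurst and
Grozin \cite{BG}. The short-distance coupling at the stop mass is an input. We
do not calculate two-loop gluino or electroweak threshold corrections to it.

Section~\ref{sec:decay} derives the factorized width. Its soft factor is
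determined in section~\ref{sec:static}. Section~\ref{sec:ren} contains the
two-loop matching and the final formula, which is evaluated in
section~\ref{sec:num}. Section~\ref{sec:sum} is a summary. The loop integrals
and the individual diagrams are worked out in the Appendix.

\section{Two-loop decay}\label{sec:decay}

We consider QCD with $n$ quark flavours, the stop field $\phi$ with pole mass
$m$, and the neutralino with mass $m_\chi$. The other superpartners are
integrated out. Apart from the gauge interactions we keep
\begin{equation}
{\cal L}=\big[g\,\bar c\,(F_L{\cal P}_L+F_R{\cal P}_R)\,\neu\,\phi+{\rm h.c.}\big]
-\frac{\lambda}{2}(\phi^\dagger\phi)^2 ,
\end{equation}
where $g$ is the weak coupling. The form factors of Ref.~\cite{MP} have become
local $\MS$ couplings $F_{L,R}(\mu)$. They contain the evolution from the MFV
scale and the threshold corrections. As in Refs.~\cite{MP,GMPW,ACG} the charm
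mass is neglected, so that the two chiralities do not interfere. In MFV one then
has $F_L=0$. We define
\begin{equation}
\delta=1-\frac{m_\chi^2}{m^2},\qquad E=\frac{m\delta}{2},\qquad
L=\ln\frac{2E}{\mu},\qquad a_s=\frac{\alpha_s(\mu)}{4\pi},\qquad
\hat\lambda=\frac{\lambda}{16\pi^2}.
\end{equation}
For small $\delta$, the charm energy $E$ equals the mass difference. The Born
width is
\begin{equation}
\Gamma_0(\mu)=\frac{g^2m\,\delta^2}{16\pi}\big(|F_L(\mu)|^2+|F_R(\mu)|^2\big).
\end{equation}
The known gluon correction, Eq.~(41) of Ref.~\cite{ACG}, can be written with
$F^{\MS}=F^{\overline{\rm DR}}(1-a_sC_F/2)$ \cite{MV} as
\begin{align}
\Gamma^{\rm NLO}&=\Gamma_0(\mu)\Big\{1+a_sC_F\Big[17-\frac{8\pi^2}{3}-6L+f(\delta)\Big]\Big\},
\label{eq:nlo}\\
f(\delta)&=-\frac1\delta-\frac52-\frac{(1-\delta)(1+3\delta)}{\delta^2}\ln(1-\delta)
+4\ln\delta\,\ln(1-\delta)+8\,{\rm Li}_2(\delta).
\end{align}
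The function $f(\delta)=\delta\,(19/3-4\ln\delta)+\dots$ is a power correction.

At higher orders we sum over all partonic states $X$ recoiling against the
neutralino. For a stop of momentum $mv$, the neutralino mass shell condition is
$v\cdot p_X=E+p_X^2/(2m)$. All partons in $X$ thus have momenta of order $E$,
and $v\cdot p_X=E$ at leading power. The inclusive width is the imaginary part
of a forward amplitude that depends on a single direction, $v$. Its expansion
by regions \cite{BS,CM} involves hard loop momenta of order $m$ and soft ones
of order $E$. Hard lines cannot be cut, so hard subgraphs shrink to local
vertices. With $\phi=e^{-imv\cdot x}h/\sqrt{2m}$, the leading terms are the
static Lagrangian $h^\dagger iv\cdot Dh$ and
\begin{equation}
\bar c\,\phi=\frac{e^{-imv\cdot x}}{\sqrt{2m}}\;C(\mu)\;\bar c\,h .
\label{eq:match}
\end{equation}
The only other operator of this dimension, $\bar c\sla v h$, is excluded by
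chirality conservation on the charm line.

Between chiral projectors the neutralino spin sum reduces to $m\sla v$ at
leading power. Integrating over the neutralino three-momentum, we find
\begin{align}
\Gamma&=\Gamma_0(\mu)\,C^2(\mu)\,{\cal S}(E,\mu)\,\big[1+{\cal O}(\delta)\big],
\label{eq:fact}\\
{\cal S}(E,\mu)&=\frac{\pi}{E^2}\sum_X2\pi\,\delta(E-v\cdot p_X)
\sum_{\alpha=1,2}\big|\langle X|\,c^\dagger_\alpha h\,|h\rangle\big|^2 .
\label{eq:soft}
\end{align}
Here $c_\alpha$ is the two-component charm field and $|h\rangle$ is a
colour-averaged static triplet with vanishing residual momentum. The soft
function is normalized such that ${\cal S}=1$ at tree level.

\section{The static quark and squark sector}\label{sec:static}

The static Lagrangian does not depend on the spin of the heavy particle
\cite{GW}. We can therefore obtain ${\cal S}$ from a heavy quark decay.
Consider $b\to u\ell\nu$ at fixed lepton invariant mass $q^2$, with
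$\delta=1-q^2/m_b^2\to0$. The kinematics is that of section~\ref{sec:decay}.
The lepton tensor $q_\mu q_\nu-q^2g_{\mu\nu}$ selects the spatial components of
the current, which match onto $C_V\,u^\dagger\sigma^ih$. Averaging over the $b$
spin and summing over $i$ gives
$\frac12\sum_i\sigma^i\sigma^i=\frac32\cdot{\bf 1}$. Hence the same sum over
$\alpha$ appears as in Eq.~(\ref{eq:soft}), and the spectrum divided by its
Born value is
\begin{equation}
R=C_V^2\,{\cal S}.
\label{eq:R}
\end{equation}

Czarnecki and Melnikov calculated $R$ through ${\cal O}(\alpha_s^2)$, see
Eqs.~(2)--(4) of Ref.~\cite{CM}. For $\mu=m_b$ and the pole mass, its terms
without $\ln\delta$ are
$1+a_sC_F(9-\frac83\pi^2)+a_s^2C_F(C_Fr_F+C_Ar_A+T_Fn\,r_n)$, with
\begin{align}
r_F&=\tfrac{523}{6}-\tfrac{284}{9}\pi^2+\tfrac{56}{3}\pi^2\ln2-52\zeta_3+\tfrac{128}{45}\pi^4,\nonumber\\
r_A&=\tfrac{1103}{6}-\tfrac{881}{27}\pi^2-\tfrac{28}{3}\pi^2\ln2-86\zeta_3+\tfrac{52}{45}\pi^4,\\
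r_n&=-78+\tfrac{328}{27}\pi^2+32\zeta_3 .\nonumber
\end{align}
Equations~(2.19) and (2.20) of Ref.~\cite{BG} give
$C_V(m_b)=1-4a_sC_F+a_s^2C_F(C_Fe_F+C_Ae_A+T_Fn\,e_n)$, where
\begin{gather}
e_F=\tfrac{1453}{48}-\tfrac{173}{3}\zeta_2-8\zeta_3+\tfrac{28}{3}I,\qquad
e_A=-\tfrac{6821}{144}+21\zeta_2+2\zeta_3-\tfrac{14}{3}I,\nonumber\\
e_n=\tfrac{445}{36}+4\zeta_2,\qquad I=\pi^2\ln2-\tfrac32\zeta_3 .
\end{gather}
Closed $b$ loops are purely hard and have been omitted from both expressions.

The logarithms in ${\cal S}$ are fixed by
$d\ln{\cal S}/d\ln\mu=-2\tilde\gamma$. The anomalous dimension of the static
current, $\tilde\gamma=-3C_Fa_s+\tilde\gamma_1a_s^2+\dots$, is known to three
loops \cite{CG}, and
\begin{equation}
\tilde\gamma_1=C_F\big[C_F(\tfrac52-16\zeta_2)+C_A(4\zeta_2-\tfrac{49}{6})+\tfrac{10}{3}T_Fn\big].
\end{equation}
With $\beta_0=\frac{11}{3}C_A-\frac43T_Fn$ and $s_1=17-\frac83\pi^2$,
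Eq.~(\ref{eq:R}) yields
\begin{align}
{\cal S}={}&1+a_sC_F(s_1-6L)+a_s^2\Big\{C_F(C_Fs_F+C_As_A+T_Fn\,s_n)\nonumber\\
&\qquad-C_F(6C_F+2\beta_0)(s_1L-3L^2)+2\tilde\gamma_1L\Big\},
\label{eq:S}\\
s_F={}&r_F+8s_1-16-2e_F=\tfrac{1173}{8}-\tfrac{101}{3}\pi^2-8\zeta_3+\tfrac{128}{45}\pi^4,\nonumber\\
s_A={}&r_A-2e_A=\tfrac{20057}{72}-\tfrac{1070}{27}\pi^2-104\zeta_3+\tfrac{52}{45}\pi^4,\nonumber\\
s_n={}&r_n-2e_n=-\tfrac{1849}{18}+\tfrac{292}{27}\pi^2+32\zeta_3 .\nonumber
\end{align}
The constant $\pi^2\ln2$, which originates from a hard integral, has cancelled.

\section{Matching and Renormalization}\label{sec:ren}

To find $C$ we take the matrix element of Eq.~(\ref{eq:match}) between an
on-shell stop and a charm quark of zero momentum, in $d=4-2\ep$ dimensions. All
quarks are massless for now. The loops of the static theory are then scaleless,
and the bare coefficient is
\begin{equation}
C_0=(Z_\phi Z_c)^{1/2}\,\Lambda .
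\end{equation}
Here $\Lambda$ is the proper vertex and $Z_{\phi}$, $Z_c$ are the on-shell
residues. We use Feynman gauge and expand in
$a_0=g_{s,0}^2\,m^{-2\ep}\,\Gamma(1+\ep)/(4\pi)^{d/2}$. The mass counterterm is
\begin{equation}
m_0^2-m^2=-a_0C_F\,m^2\,\frac{3-2\ep}{\ep(1-\ep)(1-2\ep)} .
\label{eq:mct}
\end{equation}
The one-loop corrections to $Z_\phi$, $Z_c$ and $\Lambda$ vanish separately for
all $d$, see Appendices B1--B3. Thus $C=1+{\cal O}(\alpha_s^2)$, and
Eqs.~(\ref{eq:fact}) and (\ref{eq:S}) reproduce the leading power of
Eq.~(\ref{eq:nlo}). The two-loop terms are derived in the same Appendices and
collected in Table~\ref{tab:bare}. The quartic coupling adds
$(N_c+1)\hat\lambda^2(-\frac{1}{4\ep}+\frac38)$ to $Z_\phi$.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.5}
$\begin{array}{|c|c|c|}\hline
\text{colour factor}&\Lambda&Z_\phi Z_c\\ \hline\hline
C_F^2&\frac1\ep(\frac52-4\zeta_2)+\frac{21}{2}-12\zeta_2-8\zeta_3
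&-\frac{3}{4\ep}+\frac{309}{8}-48\zeta_2+8I\\ \hline
C_FC_A&\frac1\ep(\zeta_2-\frac14)-\frac14+3\zeta_2+2\zeta_3
&-\frac{13}{8\ep}-\frac{485}{16}+24\zeta_2-4I\\ \hline
C_FT_Fn&0&\frac1\ep+\frac{11}{2}\\ \hline
C_FT_F\ \text{(stop loop)}&0&\frac{1}{2\ep^2}-\frac{2}{3\ep}+\frac{133}{9}-8\zeta_2\\ \hline
\end{array}$
\caption{Coefficients of $a_0^2$, including the mass counterterm.}
\label{tab:bare}
\end{table}

The renormalized coefficient is $C=C_0\tilde Z/Z$, where $Z$ and $\tilde Z$ are
the $\MS$ constants of the full and the static current. The general two-loop
Yukawa $\beta$ function \cite{MaV} gives
$d\ln F_{L,R}/d\ln\mu=-3C_Fa_s+\gamma_1a_s^2+\frac12(N_c+1)\hat\lambda^2$, with
\begin{equation}
\gamma_1=C_F\big[-6C_F-\tfrac{47}{12}C_A+\tfrac43T_F(n+1)\big].
\end{equation}
The stop contributes $-T_F/3$ to $\beta_0$ in the full theory only. At $\mu=m$
the couplings of the two theories are related by
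$a_s^{\rm static}=a_s(1-\ep\,\zeta_2T_Fa_s/6+\dots)$. Therefore
\begin{equation}
\frac{\tilde Z}{Z}=1+a_s^2\Big[\frac{\gamma_1-\tilde\gamma_1}{4\ep}
-\frac{C_FT_F}{4}\Big(\frac{1}{\ep^2}+\zeta_2\Big)\Big]
+\frac{(N_c+1)\hat\lambda^2}{8\ep} .
\end{equation}
This cancels every pole of $C_0$. The anomalous dimensions were not used in
deriving Table~\ref{tab:bare}, so the cancellation tests each colour structure.
Tests of the finite parts of the residues are given in Appendices B1 and C.
Using $a_0^2=a_s^2(1+\zeta_2\ep^2+\dots)$ at $\mu=m$, we obtain
\begin{equation}
\boxed{\begin{aligned}
C(m)=1+a_s^2C_F\Big[&C_F\Big(\frac{477}{16}-36\zeta_2-8\zeta_3+4I\Big)
+C_A\Big(-\frac{493}{32}+15\zeta_2+2\zeta_3-2I\Big)\\
&+T_F\Big(\frac{11}{4}\,n+\frac{133}{18}-4\zeta_2+\Delta_t\Big)\Big]
+\frac{3}{16}(N_c+1)\hat\lambda^2 .
\end{aligned}}
\label{eq:C}
\end{equation}
For $m>m_t$ we have $n=6$. The term $\Delta_t$, given in Eq.~(\ref{eq:top}),
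restores the exact dependence on $m_t/m$ and vanishes for $m_t=0$.
Equations~(\ref{eq:fact}), (\ref{eq:S}) and (\ref{eq:C}) determine the NNLO
width at leading power.

We now resum the logarithms. The width does not depend on $\mu$, so that
$d\ln(\Gamma_0C^2)/d\ln\mu^2=\tilde\gamma$. Let $A=\alpha_s/\pi$ and
$dA/d\ln\mu^2=-b_0A^2-b_1A^3-b_2A^4$. For $N_c=3$, Ref.~\cite{CG} gives
$\tilde\gamma=-A-g_1A^2-g_2A^3$ with
\begin{equation}
g_1=3.04328-0.138889\,n,\qquad g_2=12.941-1.55406\,n-0.0270062\,n^2 .
\end{equation}
Between thresholds $\Gamma_0C^2$ is thus proportional to
\begin{equation}
{\cal U}_n(\mu)=A^{1/b_0}\,e^{k_1A+k_2A^2},\qquad
k_1=\frac{g_1-b_1/b_0}{b_0},\qquad k_2=\frac{g_2-b_2/b_0-b_1k_1}{2b_0}.
\end{equation}
Removing the top quark at $\mu=m_t$ multiplies $C$ by
$z_t=1+\frac{89}{36}C_FT_Fa_s^2(m_t)$ \cite{Gr,CG}. After adding the one-loop
power correction from Eq.~(\ref{eq:nlo}), our final result for $E\ll m_t<m$ is
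\begin{equation}
\boxed{\;
\frac{\Gamma(\st\to c\neu)}{\Gamma_0(m)}=
C^2(m)\,\frac{{\cal U}_6(m_t)}{{\cal U}_6(m)}\,z_t^2\,
\frac{{\cal U}_5(\mu_s)}{{\cal U}_5(m_t)}\,{\cal S}(E,\mu_s)
+a_s(m)\,C_F\,f(\delta)\;}
\label{eq:final}
\end{equation}
where $\mu_s\sim2E$ and ${\cal S}$ is evaluated with $n=5$.

Equation~(\ref{eq:final}) is exact in $\delta$ at ${\cal O}(\alpha_s)$. At
leading power it contains the complete ${\cal O}(\alpha_s^2)$ term and all
terms $\alpha_s^k\ln^{k-j}\delta$ with $j=0,1,2$. The omitted
${\cal O}(\alpha_s^2)$ terms are suppressed by $\delta$ or by $E^2/m_t^2$, up
to logarithms. Loops of the gluino and the heavier squarks are hard. At leading
power they change only the product $\Gamma_0(m)C^2(m)$, and not the dependence
of the QCD correction on $E$.

\section{Numerical Analysis}\label{sec:num}

We take $m=600$~GeV, $m_t=173$~GeV and $\alpha_s(M_Z)=0.118$. Three-loop
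running gives $\alpha_s(m_t)=0.1076$ and $\alpha_s(m)=0.0933$. The quartic
coupling is dropped: the QCD $D$-term, $\lambda\le g_s^2/3$, contributes less
than $10^{-5}$ to $C$. With $\Delta_t=-1.65$, the factors in
Eq.~(\ref{eq:final}) become
\begin{gather}
C(m)=1-1.045A^2,\qquad z_t=1+0.103A^2,\nonumber\\
{\cal U}_6=A^{4/7}e^{0.7322A+0.498A^2},\qquad
{\cal U}_5=A^{12/23}e^{0.5676A+0.430A^2},\\
{\cal S}=1-(3.106+2L)A+(-13.31+13.42L+5.833L^2)A^2 .\nonumber
\end{gather}
Table~\ref{tab:num} follows by inserting the couplings into these expressions.
The NLO column is Eq.~(\ref{eq:nlo}) at $\mu=m$. The NLO+NLL column is
Eq.~(\ref{eq:final}) without the $A^2$ terms displayed above. The entries are
independent of the size and origin of the flavour violation.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.5}
$\begin{array}{|c|c|c||c|c|c|}\hline
E\ [{\rm GeV}]&m-m_\chi\ [{\rm GeV}]&\alpha_s(2E)&\text{NLO}&\text{NLO+NLL}&\text{NNLO+NNLL}\\ \hline\hline
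10&10.1&0.1534&1.116&1.127^{+0.019}_{-0.052}&1.084^{+0.016}_{-0.015}\\ \hline
30&30.8&0.1260&1.061&1.054^{+0.012}_{-0.029}&1.028^{+0.008}_{-0.007}\\ \hline
75&80.4&0.1098&1.023&1.013^{+0.008}_{-0.020}&0.994^{+0.005}_{-0.004}\\ \hline
\end{array}$
\caption{The ratio $\Gamma/\Gamma_0(m)$. Central values use $\mu_s=2E$. Upper
and lower shifts correspond to $\mu_s=4E$ and $\mu_s=E$.}
\label{tab:num}
\end{table}

In all three cases the width lies about 3\% below its NLO value. For
$E=30$~GeV this removes more than half of the NLO correction. The NNLL central
values lie within the NLL bands, and the dependence on $\mu_s$ is reduced by a
factor of two to three. The shift comes mainly from the two-loop soft function.
The two-loop hard correction turns out to be small, $C^2(m)-1=-0.18\%$.

The variation of $\mu_s$ does not probe the two-loop power corrections. As an
indication of their size, evaluating the last term of Eq.~(\ref{eq:final}) with
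the couplings at $2E$ raises the entries by about $0.01$. Our result is a
partonic width. It does not include hadronic effects, and its use of the pole
mass entails a relative ambiguity of order $\Lambda_{\rm QCD}/E$. A prediction
from high-scale MFV parameters also carries the uncertainty of $F_R(m)$, which
can be much larger than the corrections found here \cite{MP}. That uncertainty
does not enter when the coupling is determined from a measured lifetime.

\section{Summary and Conclusions}\label{sec:sum}

We have extended the QCD corrections to $\st\to c\neu$ from NLO to NNLO+NNLL at
leading power in the stop--neutralino mass difference. The result is
Eq.~(\ref{eq:final}). It combines the new two-loop matching coefficient,
Eq.~(\ref{eq:C}), with a soft function shared with semileptonic $b$ decay. For
a 600~GeV stop the width decreases by about 3\% relative to NLO at fixed
short-distance coupling. The same formula describes any colour-triplet scalar
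decaying into a massless quark and a nearly degenerate colour-singlet fermion.
A complete two-loop prediction in terms of MSSM parameters also requires the
two-loop threshold corrections to the coupling and the
${\cal O}(\alpha_s^2\delta)$ terms.

\section*{Appendix}
\section*{A\quad Feynman rules and integrals}

We use Euclidean momenta and set $m=1$. The stop has momentum $p$ with
$p^2=-1+t$. The loop momenta are $k$, $l$ and $q=k+l$, and
\begin{equation}
a=k^2,\qquad b=l^2,\qquad c=q^2,\qquad D_k=(p+k)^2+1,
\end{equation}
with $D_l$ and $D_q$ defined likewise. The symbol $\int$ implies
$d^dk/\pi^{d/2}$ for each loop. The stop, quark and gluon propagators are
$1/D_k$, $\sla k/a$ and $\delta_{\mu\nu}/a$. A gluon couples to the quark with
$\gamma_\mu T^A$ and to the stop with $(p_{\rm in}+p_{\rm out})_\mu T^A$. The
seagull vertex is $-\delta_{\mu\nu}T^BT^A$ for each ordering of the two gluons.
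A prime denotes $d/dt$ at $t=0$, taken before expanding in $\ep$. Explicit
values of integrals refer to $t=0$. Two-loop expansions omit the factor
$\Gamma^2(1+\ep)$ contained in $a_0^2$.

$\bullet$ The one-loop integrals are
\begin{equation}
J(j,s)=\int\frac{1}{D_k^ja^s}=\frac{\Gamma(j+s-\frac d2)\Gamma(d-j-2s)}{\Gamma(j)\Gamma(d-j-s)},
\qquad \frac{J'(j,s)}{J(j,s)}=-\frac{s\,(j+s-\frac d2)}{d-j-2s-1},
\end{equation}
where the derivative follows from dimensional analysis. At fixed $q$ we have
$\int_k1/(ab)=Gc^{-\ep}$ and $\int_k1/(a^2b)=-(1-2\ep)Gc^{-1-\ep}$, with
$G=\Gamma(\ep)\Gamma^2(1-\ep)/\Gamma(2-2\ep)$. We abbreviate
\begin{gather}
H=\Gamma(\ep),\qquad T=J(1,0)=-\frac{H}{1-\ep},\qquad B=J(1,1)=\frac{H}{1-2\ep},\nonumber\\
W=\int\frac{1}{abcD_q}=\frac{HB\rho}{2(1-3\ep)},\qquad
S=\int\frac{1}{abD_q}=-\frac{2(1-4\ep)}{2-3\ep}W,\qquad w=\frac{W}{1-2\ep},\\
\rho=\frac{\Gamma^2(1-\ep)\Gamma(1+2\ep)\Gamma(1-4\ep)}{\Gamma(1+\ep)\Gamma(1-2\ep)\Gamma(1-3\ep)}
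=1+4\zeta_2\ep^2+8\zeta_3\ep^3+\dots\nonumber
\end{gather}
Then $B'=B/2$, $W'=(1+\ep)W/2$ and $S'=\ep S/2$.

$\bullet$ Integrals with two massive lines are reduced by integration by parts
\cite{CT,GBGS}. For the integrand
${\cal I}=D_k^{-i}D_q^{-j}a^{-\alpha}b^{-\beta}c^{-\gamma}$, the operator
$\partial_q\cdot(q-k)$ gives, for any $t$,
\begin{equation}
\int{\cal I}\,\Big[d-2\beta-\gamma-j-\gamma\frac{b-a}{c}-j\frac{b-D_k}{D_q}\Big]=0 .
\end{equation}
This identity and its mirror image under $k\leftrightarrow q$ lead to
\begin{align}
U&=\int\frac{1}{abD_kD_q}=B^2-(1-4\ep)w,& U'&=\tfrac12B^2+2\ep^2w,\nonumber\\
P&=\int\frac{1}{abD_kD_q^2}=\tfrac12HB(\rho-1),& P'&=-\tfrac18H^2+\tfrac14(1+2\ep)P,\nonumber\\
U_c&=\int\frac{c}{abD_kD_q},& U_c'&=\tfrac12(1-2\ep)S,\\
M_b&=\int\frac{1}{ab^2D_kD_q}=\frac{H^2}{4(1+2\ep)}-\frac P2,&
M_5&=\int\frac{1}{abcD_kD_q}=-\frac{P}{2\ep},\nonumber
\end{align}
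and to $\int(c-b)/(a^2bcD_kD_q)=-\frac12(1-3\ep)W$.

$\bullet$ For three massive lines we introduce the bubbles
$\Phi(a)=\int_l1/(D_lD_q)$ and $\Phi_2(a)=\int_l1/(D_l^2D_q)$. With a dot
denoting $d/da$, they satisfy $a\dot\Phi=2\Phi_2-\ep\Phi$ and
$(a+4)\Phi_2=H-(1-2\ep)\Phi$. Let
\begin{equation}
K_j=\int\frac{\Phi}{a^jD_k},\quad \kappa_j=\int\frac{\Phi_2}{a^jD_k},\quad
V_j=\int\frac{\Phi}{a^j}=\frac{\Gamma(\frac d2-j)\Gamma^2(1+j-\frac d2)\Gamma(2+j-d)}{\Gamma(\frac d2)\Gamma(2+2j-d)} .
\end{equation}
For a function $u(a)$, integration by parts with $p\cdot\partial_k$ and
$\partial_k\cdot k$ gives
\begin{equation}
\Big(\int\frac{u}{D_k}\Big)'=\int u\,\frac{D_k-2-a}{2D_k^2}=\int\dot u\,\frac{D_k-a}{2D_k},
\qquad \int\frac{au}{D_k^2}=\int\frac{(d-1)u+2a\dot u}{D_k}.
\label{eq:ibp}
\end{equation}
These imply the first three of the following relations. The fourth is
dimensional analysis for the symmetric sunset integral:
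\begin{gather}
K_j'=\tfrac12(j+\ep)K_j-\kappa_j-\tfrac12(1-\ep)V_{j+1},\qquad
\kappa_{j-1}+4\kappa_j=HJ(1,j)-(1-2\ep)K_j,\nonumber\\
4(1-j-\ep)K_j+(3-j-3\ep)K_{j-1}=(1-\ep)V_j-2HJ(1,j),\\
K_0'=-3\kappa_0-(1-2\ep)K_0 .\nonumber
\end{gather}
The symmetry of the sunset and Eq.~(\ref{eq:ibp}) also give
$\int\dot\Phi_2/D_k=-\frac12\int\Phi_2/D_k^2=-\frac14(1-2\ep)\kappa_1$.
Together with $\int\Phi_2/a^2=\ep V_2$ this yields
$\kappa_1'=\frac18(5-2\ep)\kappa_1+\ep H^2/[4(1+2\ep)]$.

$\bullet$ The last integral is $N=\int1/(abD_kD_lD_q)$. Let $N_k$ and $N_q$ be
the same integral with $D_k$ or $D_q$ squared. At fixed $l$, the operators
$\partial_k\cdot k$ and $\partial_k\cdot(k+p)$, and dimensional analysis, give
\begin{gather}
-2\ep N=2\kappa_1-P-tN_k,\qquad 2(N_k+N_q)=2\ep N+M_b+P-\kappa_1,\nonumber\\
N'=(1+2\ep)N-2N_k-N_q .
\end{gather}
The first equation holds off shell. Differentiating it closes the system, and
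we find
\begin{gather}
\kappa_1=\tfrac12P-\ep N,\qquad (1-3\ep)K_1=\tfrac12HB-4\kappa_1,\nonumber\\
N'=\Big(1-\frac\ep4\Big)N-\frac{3(1-2\ep)}{8(1+2\ep)}P-\frac{1+3\ep}{4(1+2\ep)^2}H^2 .
\end{gather}
The only input beyond $\Gamma$ functions is the known value
$N=I+{\cal O}(\ep)$ \cite{GBGS,BG}. With $\hat K_2=K_2-HJ(1,2)$, the expansions
we need are
\begin{align}
W&=\tfrac{1}{2\ep^2}+\tfrac{5}{2\ep}+\tfrac{19}{2}+2\zeta_2,&
S&=-\tfrac{1}{2\ep^2}-\tfrac{5}{4\ep}-\tfrac{11}{8}-2\zeta_2,\nonumber\\
M_5&=-\tfrac{\zeta_2}{\ep}-2\zeta_2-2\zeta_3,&
N'&=-\tfrac{1}{4\ep^2}+\tfrac{1}{4\ep}-\tfrac34\zeta_2+I,\nonumber\\
K_1&=\tfrac{1}{2\ep^2}+\tfrac{5}{2\ep}+\tfrac{19}{2}-4\zeta_2,&
K_1'&=\tfrac{1}{2\ep^2}+\tfrac1\ep+7-3\zeta_2,\\
K_0'&=-\tfrac{1}{4\ep}+\tfrac38,\qquad \hat K_2=1-\zeta_2,&
\hat K_2'&=-\tfrac{1}{12\ep}+\tfrac{53}{36}-\zeta_2 .\nonumber
\end{align}

\section*{B1\quad Stop self-energy contributions}

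The inverse propagator is $p^2+m_0^2-\Pi$, so that $Z_\phi^{-1}=1-\Pi'$. We
suppress the powers of the gauge coupling. At one loop
$\Pi_1=C_F[(2t-4)B-T]$. This gives Eq.~(\ref{eq:mct}) and
$\Pi_1'=C_F(2B-4B')=0$. At two loops
\begin{equation}
\Pi_2=C_F^2(\Pi_R+\Pi_S)+C_F\big(C_F-\tfrac12C_A\big)(\Pi_X+\Pi_S)
-\tfrac12C_FC_A\Pi_{3g}+C_F\Pi[\varpi].
\end{equation}
Below, $\simeq$ means equality up to $t$-independent terms and terms of order
$t^2$.

$\bullet$ The rainbow diagram is combined with the mass counterterm. With
$B_k=\int_l1/(bD_q)$ and its on-shell value $B_{\rm os}$,
\begin{align}
\Pi_R&=\int\frac{(2D_k+2t-a-4)\,[2D_kB_k-4(B_k-B_{\rm os})]}{aD_k^2}\nonumber\\
&\simeq4S-8(U-BB_{\rm os})+(2t-4)\Big(2U+\frac{4P}{1-2\ep}\Big),\nonumber\\
\Pi_R'&=2\ep S-4\ep(1+2\ep)w=-\tfrac3\ep-\tfrac{41}{2}.
\end{align}

$\bullet$ The diagrams with seagull vertices give the same integral in both
colour structures,
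\begin{align}
\Pi_S&=\int\frac{1}{ab}\Big[-\frac{2(2p+k)\cdot(2p+k+q)}{D_kD_q}
-\frac{(2p+k)\cdot(2p+l)}{D_kD_l}+\frac{d}{D_q}\Big]\nonumber\\
&\simeq-2(t-4)U+BT+U_c-2\ep S-\frac{[(3t-4)B-T]^2}{4(t-1)},\nonumber\\
\Pi_S'&=(2B+\tfrac12T)^2+2(1-4\ep+8\ep^2)w+(\tfrac12-\ep-\ep^2)S
=\tfrac{3}{\ep^2}+\tfrac{107}{8\ep}+\tfrac{781}{16}+3\zeta_2 .
\end{align}

$\bullet$ For the crossed diagram we set $\tau=t-4$ and $Y=\tau+D_k+D_l+D_q$.
Then
\begin{align}
\Pi_X&=\int\frac{(Y-a-2b)(Y-2a-b)}{abD_kD_lD_q}\nonumber\\
&\simeq\tau^2N-4\tau K_1+3K_0+2\tau(2U+B^2)+t(2U-B^2)-2U_c-6BT+\frac{(tB+T)^2}{2(t-1)},\nonumber\\
\Pi_X'&=16N'-8N+16K_1'-4K_1+3K_0'-9B^2-4BT-\tfrac12T^2\nonumber\\
&\quad-(6-24\ep+32\ep^2)w-(1-2\ep)S
=-\tfrac{6}{\ep^2}-\tfrac{49}{2\ep}-\tfrac{77}{2}-54\zeta_2+8I .
\end{align}

$\bullet$ A three-gluon vertex joined to a seagull vanishes by colour symmetry.
The remaining three-gluon diagram is $\Pi_{3g}=\int{\cal N}/(abcD_kD_q)$, with
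\begin{align}
{\cal N}&=\tfrac12(a+b+c)^2+4(a+b+c)-2D_k(a+b)-2D_q(b+c)-2t(a+c)\nonumber\\
&\quad+2(t^2+D_k^2+D_q^2-tD_k-tD_q-D_kD_q),\nonumber\\
\Pi_{3g}&\simeq U_c+3BT+8U+4B^2-4tU-2tW-2S-\frac{(tB+T)^2}{4(t-1)},\nonumber\\
\Pi_{3g}'&=(2B+\tfrac12T)^2+(1-4\ep)(2W+\tfrac12S)
=\tfrac{3}{\ep^2}+\tfrac{95}{8\ep}+\tfrac{569}{16}+3\zeta_2 .
\end{align}

$\bullet$ A correction $(\delta_{\mu\nu}-k_\mu k_\nu/a)\,\varpi(a)/a$ to the
gluon propagator gives
\begin{equation}
\Pi[\varpi]\simeq\int\frac{\varpi(a)}{aD_k}\Big[2D_k+2t-a-4-\frac{(D_k-t)^2}{a}\Big].
\label{eq:vp}
\end{equation}
For gluon, ghost and massless quark loops,
\begin{equation}
\varpi_0=\frac{C_A(5-3\ep)-4T_Fn(1-\ep)}{3-2\ep}\,Ga^{-\ep},\qquad
\Pi'[Ga^{-\ep}]=-\ep\,(2W+\tfrac12S),
\end{equation}
so that
$\Pi'[\varpi_0]=-C_A(\frac{5}{4\ep}+\frac{59}{8})+T_Fn(\frac1\ep+\frac{11}{2})$.
For the stop loop,
\begin{gather}
\varpi_\phi=-T_F\,\frac{\Phi+4(\Phi-H)/a}{3-2\ep},\qquad
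\omega\equiv\int\frac{\varpi_\phi}{T_Fa^2}=\frac{H^2}{2(1-\ep)(1+2\ep)(3+2\ep)},\\
\frac{\Pi'[\varpi_\phi]}{T_F}=\omega-\frac{2K_1+8\hat K_2-K_0'-8K_1'+2HB-16\hat K_2'}{3-2\ep}
=\tfrac{1}{2\ep^2}-\tfrac{11}{12\ep}+\tfrac{1097}{72}-8\zeta_2 .\nonumber
\end{gather}

$\bullet$ Tadpoles from the quartic coupling are absorbed in the pole mass. A
stop loop with one quartic vertex and one gluon vanishes by symmetric
integration. There is thus no ${\cal O}(\alpha_s\lambda)$ term in $Z_\phi$ or
$\Lambda$. The sunset diagram contributes $(N_c+1)\hat\lambda^2K_0'$ to
$Z_\phi$.

The finite parts can be tested against the heavy quark constants. Adding the
Pauli term $\frac12[\sla k,\gamma_\mu]$ to each gluon vertex, and replacing the
ordered seagull by $-\gamma_\nu\gamma_\mu$, turns the scalar propagator into
the inverse of the squared Dirac operator. Its residue is the ratio $Z_2/Z_m$
of the on-shell quark field and mass constants. The additional terms are
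\begin{align}
\Delta(\Pi_R+\Pi_S)'&=\tfrac{3}{\ep^2}+\tfrac{65}{8\ep}+\tfrac{375}{16}-15\zeta_2,&
\Delta\Pi_{3g}'&=\tfrac{3}{\ep^2}+\tfrac{41}{8\ep}+\tfrac{271}{16}-11\zeta_2,\nonumber\\
\Delta(\Pi_X+\Pi_S)'&=-\tfrac{3}{\ep^2}-\tfrac{47}{8\ep}-\tfrac{525}{16}+15\zeta_2,&
\Delta\Pi'[Ga^{-\ep}]&=(d-1)S' .
\end{align}
Without massive loops, the total is
\begin{equation}
C_F^2\big(\tfrac{3}{2\ep}+\tfrac{117}{4}-48\zeta_2+8I\big)
+C_FC_A\big(-\tfrac{5}{2\ep}-\tfrac{99}{4}+22\zeta_2-4I\big)
+C_FT_Fn\big(\tfrac2\ep+7\big),
\end{equation}
which is the known two-loop term of $Z_2/Z_m$ \cite{GBGS}.

\section*{B2\quad Charm self-energy}

At zero charm momentum only the diagram with a stop loop in the gluon
propagator has a scale. Expanding it to first order in the external momentum
and averaging over directions gives
\begin{equation}
Z_c-1=-a_0^2C_FT_F\,\frac{(d-1)(d-4)}{d}\,\omega
=a_0^2C_FT_F\Big(\frac{1}{4\ep}-\frac{11}{24}\Big).
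\end{equation}

\section*{B3\quad Vertex correction}

The vertex contains an even number of Dirac matrices and depends only on $p$.
It is therefore proportional to the unit matrix, and we take its normalized
trace. We set $t=0$, $v_1=2p+k$ and $v_2=2p+k+q$, so that $v_1\cdot k=D_k$ and
$v_2\cdot l=D_q-D_k$. The one-loop diagram is
$C_F\int v_1\cdot k/(a^2D_k)$, which is scaleless. At two loops there are three
cases.

$\bullet$ A single gluon, of momentum $q$, is attached to the charm line. The
trace supplies a factor $q_\mu$, which removes all gluon self-energy
insertions. In the $C_F^2$ part, including the mass counterterm, the abelian
Ward identity cancels the stop propagator and leaves a scaleless integral. In
the $C_FC_A$ part the terms proportional to $v_1\cdot v_2$ cancel between the
three-gluon diagram and the other vertex corrections. The remainder is
$-\frac12C_FC_A$ times
\begin{equation}
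\int\frac{(v_2\cdot l)(v_1\cdot l)-(v_1\cdot k)(v_2\cdot k)}{abc^2D_kD_q}
=\int\frac{v_1\cdot l}{abc^2D_k}-\int\frac{D_q+a-b}{abc^2D_q}.
\end{equation}
In the first term the massless $l$ integral is proportional to $k_\mu$, so
$D_k$ cancels. In the second, $a-b$ drops out by symmetry and $D_q$ cancels.
Both terms are scaleless.

$\bullet$ A single gluon, of momentum $k$, is attached to the stop line, and
several to the charm line. The rest of the diagram is massless and depends only
on $k$. Its trace is proportional to $k_\mu$, and the integral is again
scaleless.

$\bullet$ Two gluons connect the stop and the charm line. The ordered stop
tensor is $(v_{1\mu}v_{2\nu}/D_k-\delta_{\mu\nu})/D_q$. For the ladder, with
colour factor $C_F^2$, it is contracted with the trace of
$\gamma_\mu\sla k\gamma_\nu\sla q/(ac)$. For the crossed ladder, with colour
factor $C_F(C_F-C_A/2)$, it is contracted with the trace of
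$\gamma_\nu\sla l\gamma_\mu\sla q/(bc)$. Including the gluon propagators, we
find
\begin{align}
\Lambda_L&=\int\frac{2D_kD_q-cD_k+[4+a+(d-2)D_k]\,k\cdot q}{a^2bcD_kD_q}\nonumber\\
&=2M_5+\tfrac12B^2+\ep(3-2\ep)W-(1-4\ep)w
=\frac{2-2\zeta_2}{\ep}+10-6\zeta_2-4\zeta_3,\\
\Lambda_X&=\int\frac{(2D_q+c)(D_q-D_k)+[4+b-4D_q+(d-2)D_k]\,l\cdot q}{ab^2cD_kD_q}\nonumber\\
&=2M_5+\tfrac12B^2-(1-2\ep+2\ep^2)W
=\frac{1-4\zeta_2}{2\ep}+\frac12-6\zeta_2-4\zeta_3 .
\end{align}
The vertex entries of Table~\ref{tab:bare} are $\Lambda_L+\Lambda_X$ and
$-\Lambda_X/2$.

\section*{C\quad Top mass dependence}

The top quark is present in both theories at $\mu=m$. Its loop does not
contribute to either vertex, and its contribution to $Z_c$ cancels in the
matching. Only the residues of the heavy field remain. In four dimensions the
angular average of $1/D_k$ is $x/a$, where $a=x^2/(1-x)$ and $0<x<1$.
Equations~(\ref{eq:vp}) and (\ref{eq:ibp}) then give
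\begin{equation}
\Pi'[\varpi]=\int_0^\infty\frac{da}{a}\,\varpi(a)\,\big[3-x(1-x)\big].
\end{equation}
The constant 3, which is $d-1$ in $d$ dimensions, is the kernel of the static
residue and cancels in the matching. A change $\Delta\varpi$ of the
polarization therefore shifts $C$ by the convergent integral
$-\frac12a_s^2C_F\int_0^1dx\,(2-x)\,\Delta\varpi$. Inserting the difference
between a massive and a massless quark loop, with $r=m_t/m$, we obtain
\begin{align}
\Delta_t&=-4\int_0^1dx\,(2-x)\int_0^1dz\,z(1-z)\ln\Big[1+\frac{r^2(1-x)}{z(1-z)x^2}\Big]
\label{eq:top}\\
&=-6\int\frac{ds}{2\pi i}\,\frac{\pi^2\,r^{2s}}{\sin^2(\pi s)\,(2-s)(1-2s)(3-2s)},
\qquad 0<{\rm Re}\,s<\tfrac12,\nonumber\\
&=-\pi^2r-6r^2(1+2\ln r)+3\pi^2r^3
-r^4\big[(2\ln r-\tfrac83)^2+\tfrac{40}{9}+\tfrac23\pi^2\big]+{\cal O}(r^6\ln r).\nonumber
\end{align}

The same kernel checks the stop loop in Eq.~(\ref{eq:C}) without the integrals
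$K_j$. In units of $a_s^2C_FT_F$, a massless scalar loop,
$\varpi=-T_FGa^{-\ep}/(3-2\ep)$, contributes $\frac{13}{16}$. Giving it the
mass $m$ adds Eq.~(\ref{eq:top}) at $r=1$, with the weight $z(1-z)$ in front of
the logarithm replaced by $(1-2z)^2/8$. This integral equals
$\frac{11}{2}-4\zeta_2$. Removing the scalar from the static theory adds the
finite part of $\frac12(d-1)\big(1-\frac{d-4}{d}\big)\omega$, which is
$\frac{155}{144}$. The three terms sum to $\frac{133}{18}-4\zeta_2$, as
required.

\begin{thebibliography}{99}\small
\bibitem{BDM} C.~Boehm, A.~Djouadi and Y.~Mambrini, hep-ph/9907428.
\bibitem{HN} G.~Hiller and Y.~Nir, arXiv:0802.0916.
\bibitem{HK} K.~Hikasa and M.~Kobayashi, Phys.\ Rev.\ D {\bf 36} (1987) 724.
\bibitem{MP} M.~M\"uhlleitner and E.~Popenda, arXiv:1102.5712.
\bibitem{GMPW} R.~Gr\"ober, M.~M\"uhlleitner, E.~Popenda and A.~Wlotzka, arXiv:1408.4662.
\bibitem{ACG} J.~Aebischer, A.~Crivellin and C.~Greub, arXiv:1410.8459.
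\bibitem{NLO} S.~Kraml, H.~Eberl, A.~Bartl, W.~Majerotto and W.~Porod, hep-ph/9605412;
A.~Djouadi, W.~Hollik and C.~J\"unger, hep-ph/9609419.
\bibitem{KKLZ} C.~Kim, J.~H.~Kim, S.~J.~Lee and J.~Zupan, arXiv:1811.01956.
\bibitem{NB} M.~Neubert, hep-ph/0006068; M.~Neubert and T.~Becher, hep-ph/0105217.
\bibitem{CM} A.~Czarnecki and K.~Melnikov, hep-ph/0112264.
\bibitem{BG} D.~J.~Broadhurst and A.~G.~Grozin, Phys.\ Rev.\ D {\bf 52} (1995) 4082, hep-ph/9410240.
\bibitem{MV} S.~P.~Martin and M.~T.~Vaughn, Phys.\ Lett.\ B {\bf 318} (1993) 331.
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, Nucl.\ Phys.\ B {\bf 522} (1998) 321.
\bibitem{GW} H.~Georgi and M.~B.~Wise, Phys.\ Lett.\ B {\bf 243} (1990) 279.
\bibitem{CG} K.~G.~Chetyrkin and A.~G.~Grozin, hep-ph/0303113, Eqs.~(13), (14) and (16).
\bibitem{MaV} M.~E.~Machacek and M.~T.~Vaughn, Nucl.\ Phys.\ B {\bf 236} (1984) 221;
M.~Luo, H.~Wang and Y.~Xiao, hep-ph/0211440.
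\bibitem{Gr} A.~G.~Grozin, Phys.\ Lett.\ B {\bf 445} (1998) 165, hep-ph/9810358.
\bibitem{CT} K.~G.~Chetyrkin and F.~V.~Tkachov, Nucl.\ Phys.\ B {\bf 192} (1981) 159.
\bibitem{GBGS} N.~Gray, D.~J.~Broadhurst, W.~Grafe and K.~Schilcher, Z.\ Phys.\ C {\bf 48} (1990) 673;
D.~J.~Broadhurst, N.~Gray and K.~Schilcher, Z.\ Phys.\ C {\bf 52} (1991) 111;
K.~Melnikov and T.~van Ritbergen, hep-ph/0005131.
\end{thebibliography}

\end{document}
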